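\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\SST}{\textsc{Secluded Steiner Tree}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Secluded Steiner Tree Above Guarantee\\ by Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
The \SST{} problem asks for a tree that connects $p$ given terminals and whose
closed neighborhood has at most $k$ vertices and bounded total cost. Fomin,
Golovach, Karpov and Kulikov [FSTTCS 2015] proved that it is solvable by a
Monte Carlo algorithm in time $2^{\cO(p+r)}\cdot nm\log W$, and
deterministically with an extra factor of $\log n$. Here $r=k-\ell$, $\ell$ is
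the number of vertices of a minimum Steiner tree, and $W$ is the largest vertex
cost. Their proof combines two structural lemmas with random separation and
universal sets.

We give a short elementary proof of this theorem. The algorithm is a
breadth-first search that branches on which of the newly discovered vertices to
keep, and its analysis rests on one counting identity. It is deterministic and
runs in time $\cO(3^{p+r}\cdot(n+m)\log W)$, which improves both bounds.
\end{abstract}

\section{Introduction}

Secluded connectivity problems were proposed by Chechik et al.~\cite{CJPP}. A
message sent along a subgraph of a network can be overheard at the vertices of
this subgraph and at their neighbors. One therefore wants to connect the
communicating parties by a subgraph whose closed neighborhood is small and
cheap. This leads to the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
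\SST\\
\textbf{Input:} A graph $G$, vertex costs $\omega\colon V(G)\to\mathbb{N}$,
terminals $S=\{s_1,\ldots,s_p\}\subseteq V(G)$, and integers $k,C\geq 0$.\\
\textbf{Question:} Does some connected subgraph $T$ of $G$ contain all the
terminals and satisfy $|N[V(T)]|\leq k$ and $\omega(N[V(T)])\leq C$?
\end{minipage}}
\medskip

Let $\ell$ be the smallest number of vertices in a connected subgraph
containing $S$. There is no solution when $k<\ell$, so a natural parameter is
the excess $r=k-\ell\geq 0$ over this guaranteed value. We write $n$ and $m$
for the numbers of vertices and edges of $G$, and $W$ for the largest cost.

\medskip
\noindent\textbf{Previous work.}
Chechik et al.~\cite{CJPP} showed that the problem is NP-complete already for
two terminals and unit costs. Its parameterized complexity was investigated by
Fomin, Golovach, Karpov and Kulikov~\cite{FGKK}. Their main result
\cite[Theorem~5]{FGKK} is that \SST{} can be solved in time
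$2^{\cO(p+r)}\cdot nm\log W$ by a true-biased Monte Carlo algorithm, and in
time $2^{\cO(p+r)}\cdot nm\log n\log W$ by a deterministic one. The proof
first bounds the number of vertices of degree at least three in a minimal
solution, using its blocks. A rerouting argument then bounds the number of
solution vertices that have a neighbor outside the solution. Together these
bounds give a set of at most $20p+7r-27$ vertices, which is colored correctly
by random separation~\cite{CCC}. A recoloring procedure recovers a solution
from such a coloring, and universal sets~\cite{NSS} remove the randomness. We
are not aware of another proof. For later work on secluded subgraphs, see
\cite{BFMMSS,HT,JKW}.

Branching algorithms that grow a connected set from one vertex are well known,
and ours is close to three of them. Fomin and Villanger~\cite{FV} enumerate the
connected sets that contain a given vertex, $b$ other vertices, and have $f$
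neighbors; there are at most $\binom{b+f}{b}$ such sets. Telle and
Villanger~\cite{TV} enumerate the inclusion-minimal connected sets containing
$S$, and show that there are at most $\binom{n-p}{p-2}3^{(n-p)/3}$ of them when
$2\leq p\leq n/3$. Their analysis uses the fact that the sets of newly seen
neighbors along a path are disjoint, and so does ours. Finally, for $p=2$,
Fomin et al.~\cite[Theorem~4]{FGKK} obtain the better dependence $2^r$ by
extending an induced path and charging $d-1$ for a step with $d$ possible
continuations. We take this way of charging from them, as well as the
observation that a solution has at most $r$ neighbors.

\medskip
\noindent\textbf{Our results.}
In Section~\ref{sec:above} we solve \SST{} deterministically in time
$\cO(3^{p+r}\cdot(n+m)\log W)$. A deterministic algorithm is a Monte Carlo
algorithm that never errs, so this implies both parts of
\cite[Theorem~5]{FGKK}.

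The point is that the charging used for paths works for any number of
terminals, if it is applied to a breadth-first search. In such a search of a
minimal solution, every non-terminal has a child in the solution. One of the
vertices it discovers can therefore be left unpaid, and the remaining charges
add up to at most $p+r-1$. A vertex outside the solution is counted only once,
when it is discovered, however many neighbors it has inside. For this reason
neither of the two structural bounds is needed.

\section{Definitions and preliminaries}\label{sec:defs}

Graphs are finite, simple and undirected. For $X\subseteq V(G)$, the set $N(X)$
consists of the vertices outside $X$ that have a neighbor in $X$, and
$N[X]=X\cup N(X)$. We call $X$ \emph{connecting} if $S\subseteq X$ and the
induced subgraph $G[X]$ is connected. A connecting set is \emph{minimal} if
none of its proper subsets is connecting. Thus $\ell$ is the smallest size of a
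connecting set.

We assume that $p\geq 1$, $k\leq n$ and $C\leq nW$. Operations on integers with
$\cO(\log n)$ bits take constant time, and $\log W$ is read as $1$ if $W<2$.

Like the algorithm of~\cite{FGKK}, ours has to know the value of $r$. For this
purpose only, we use the classical algorithm for \textsc{Steiner Tree}.

\begin{proposition}[\cite{DW,EMV}]\label{prop:steiner}
For a connected graph $G$ with $p$ terminals, $\ell$ can be computed in time
$\cO(3^p\cdot(n+m))$.
\end{proposition}

Since this result is usually stated for weighted edges, we recall how the bound
arises. For nonempty $A\subseteq S$, let $f(A,v)$ be the smallest number of
edges in a tree containing $A\cup\{v\}$, so that $\ell=f(S,s_1)+1$. For $|A|=1$
these values are distances. For $|A|\geq 2$, the recurrence of Dreyfus and
Wagner~\cite{DW} is
\[
g(A,u)=\min_{\emptyset\neq B\subsetneq A}\bigl(f(B,u)+f(A\setminus B,u)\bigr),
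\qquad
f(A,v)=\min_{u}\bigl(g(A,u)+\dist(u,v)\bigr).
\]
Evaluating $g$ takes time $\cO(3^pn)$ in total. As in~\cite{EMV}, one run of
Dijkstra's algorithm with initial labels $g(A,\cdot)$ gives $f(A,\cdot)$. All
labels are non-negative integers below $2n$, so with an array of buckets each
of these at most $2^p$ runs takes time $\cO(n+m)$.

\section{FPT-algorithm for the parameterization above the guaranteed value}
\label{sec:above}

We begin with a variant of breadth-first search that may ignore some of the
vertices it finds. A \emph{selective search} keeps a set of \emph{discovered}
vertices and a queue. Initially, both contain only $s_1$. The following steps
are repeated while the queue is nonempty.

\medskip
\noindent\textbf{Step 1.} Remove the first vertex $v$ from the queue. Let
$D(v)$ be the set of its undiscovered neighbors, and declare them discovered.

\medskip
\noindent\textbf{Step 2.} Select a set $K(v)\subseteq D(v)$ and append its
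vertices to the queue, in a fixed order.

\medskip
\noindent
The \emph{output} is the set of vertices that passed through the queue. No
vertex enters the queue twice. Every vertex of the output other than $s_1$ is
appended by a neighbor, so the output induces a connected subgraph. The
\emph{charge} of a vertex $v$ removed in Step~1 is
\[
c(v)=\begin{cases}
|D(v)| & \text{if } v\in S,\\
|D(v)|-1 & \text{if } v\notin S.
\end{cases}
\]

The next lemma is all that we need to know about solutions.

\begin{lemma}\label{lem:search}
Let $X$ be a minimal connecting set. The selective search that always selects
$K(v)=D(v)\cap X$ outputs $X$, and in this search
\begin{itemize}
\item[i)] $K(v)\neq\emptyset$ for every $v\in X\setminus S$, and
\item[ii)] $\sum_{v\in X}c(v)=|N(X)|+p-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Vertices of $X$ enter the queue as soon as they are discovered, and other
vertices never do. So the queue evolves as in an ordinary breadth-first search
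of the connected graph $G[X]$. Hence the output is $X$, and $G[X]$ has a
spanning tree rooted at $s_1$ in which $K(v)$ is the set of children of $v$.

If $K(v)=\emptyset$ for some $v\in X\setminus S$, then $v$ is a leaf of this
tree and $X\setminus\{v\}$ is connecting. This contradicts the minimality of
$X$ and proves~(i).

The search discovers exactly the vertices of $N[X]$, each of them once. Thus
the sets $D(v)$ for $v\in X$ are disjoint and their union is
$N[X]\setminus\{s_1\}$. Therefore
\[
\sum_{v\in X}c(v)=(|N[X]|-1)-(|X|-p)=|N(X)|+p-1.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
\SST{} is solvable by a deterministic algorithm in time
$\cO(3^{p+r}\cdot(n+m)\log W)$, where $p$ is the number of terminals,
$r=k-\ell\geq 0$, $\ell$ is the number of vertices of a minimum Steiner tree
for $S$, and $W$ is the largest vertex cost.
\end{theorem}

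\begin{proof}
If the terminals do not lie in one component of $G$, the answer is no.
Otherwise we discard the other components and compute $r$ by
Proposition~\ref{prop:steiner}.

\paragraph{Description of the algorithm}
We run a selective search with a \emph{budget} $b$, initially equal to $p+r-1$,
and carry out Step~2 by branching. If $c(v)<0$ or $c(v)>b$, the current branch
is abandoned. Otherwise we decrease $b$ by $c(v)$ and try every set
$K(v)\subseteq D(v)$, except that the empty set is not tried when $v\notin S$.

A set $X$ output by some branch is \emph{accepted} if $S\subseteq X$,
$|N[X]|\leq k$ and $\omega(N[X])\leq C$. We answer yes if some set is accepted,
and no otherwise.

\paragraph{Correctness of the algorithm}
If $X$ is accepted, then $G[X]$ is a solution. Conversely, let $T$ be a
solution and let $X\subseteq V(T)$ be a minimal connecting set. Since
$N[X]\subseteq N[V(T)]$ and costs are non-negative, $X$ is accepted if it is
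output. Moreover,
\[
|N(X)|=|N[X]|-|X|\leq k-\ell=r.
\]
Consider the search of Lemma~\ref{lem:search} for $X$. By~(i), it never selects
the empty set at a non-terminal, and in particular all its charges are
non-negative. By~(ii), they sum to at most $p+r-1$, so no charge exceeds the
budget that remains. Hence this search is one of the branches, and $X$ is
output.

\paragraph{Running time}
We claim that a node of the recursion tree with budget $b\geq 0$ has at most
$3^b$ leaves in its subtree. We use induction on the height of the node. For a
leaf, abandoned or not, the claim is trivial. An inner node that processes a
vertex $v$ of charge $c$, where $0\leq c\leq b$, has $2^c$ children if
$v\in S$, and $2^{c+1}-1$ children if $v\notin S$. Both numbers are at most
$3^c$, and every child has budget $b-c$. So the subtree has at most
$3^c\cdot 3^{b-c}=3^b$ leaves, as claimed. The whole tree thus has at most
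$3^{p+r-1}$ leaves.

Processing $v$ with one choice of $K(v)$, and undoing this when we backtrack,
takes time $\cO(1+\deg v)$. Along a path from the root to a leaf, each vertex
of $G$ is processed at most once, so the work along the path is $\cO(n+m)$. The
test at the leaf takes time $\cO(m+n\log W)$. Summing over the leaves and
adding the time for computing $r$ gives the stated bound.
\end{proof}

The branching does not use $k$ or $\ell$ except to set the budget. It therefore
also gives a combinatorial bound that is independent of the size of the sets.

\begin{corollary}
For every graph with $p\geq 1$ terminals and every integer $r\geq 0$, there are
at most $3^{p+r-1}$ minimal connecting sets $X$ with $|N(X)|\leq r$.
\end{corollary}

\begin{proof}
As above, Lemma~\ref{lem:search} shows that each such set is output at a leaf
of the recursion tree with initial budget $p+r-1$.
\end{proof}

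The exponential dependence on $r$ in this bound is unavoidable. Take vertices
$u_0,\ldots,u_r$ and give each pair $u_{i-1},u_i$ two new common neighbors. For
$S=\{u_0,u_r\}$, this graph has $2^r$ minimal connecting sets, and each of them
has exactly $r$ neighbors.

\end{document}
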